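\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Constant mean curvature of the second fundamental form]
{Hypersurfaces whose second fundamental form has constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed, strictly convex hypersurface of $\bbR^{n+1}$, $n\geq 2$, whose second fundamental form has constant mean curvature in the sense of Gl\"assner is a round sphere. This appears to be new even for surfaces. The same conclusion holds for a class of non-homogeneous relations between this curvature, the mean curvature and the Gauss curvature. We also prove a stability estimate of optimal order, which needs no a priori bounds, and extend to all dimensions three variational characterizations of the sphere that were known for surfaces.
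\end{abstract}

\maketitle

\section{Introduction}

Let $M^n\subset\bbR^{n+1}$, $n\geq 2$, be a closed, smooth, strictly convex hypersurface, where strictly convex means that the principal curvatures are positive. We write $H$ for the arithmetic mean of the principal curvatures, $\cK$ for their product, and $dA$ for the area element. The second fundamental form $\II$ is a Riemannian metric on $M$ with area element $dA_{\II}=\sqrt{\cK}\,dA$.

If $M$ moves with outer normal speed $\phi$, then its $\II$-area $A_{\II}=\int_M dA_{\II}$ changes at the rate $\int_M\phi H_{\II}\,dA_{\II}$, where
\begin{equation}\label{def HII}
H_{\II}=\frac n2H+\frac14\Delta_{\II}\log\cK
\end{equation}
and $\Delta_{\II}$ is the Laplacian of $(M,\II)$. The function $H_{\II}$ is called the \emph{mean curvature of the second fundamental form}. It was introduced for surfaces by Gl\"assner \cite{GS73,Gla74}; for hypersurfaces see \cite{Ver07,HV10}. On a sphere of radius $r$ it equals $n/(2r)$.

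Two classical theorems of Liebmann characterize the sphere among ovaloids, one by constant Gauss curvature and the other by constant mean curvature. Schneider \cite{Sch72} proved the counterpart of the first for $\II$: if $(M,\II)$ has constant sectional curvature, then $M$ is a sphere. The counterpart of the second would say that $M$ is a sphere if $H_{\II}$ is constant. To our knowledge this has remained open, even for $n=2$.

Several other conditions on $H_{\II}$ are known to characterize the sphere; the results of Stamou and Manhart are surveyed in \cite[Sec.~4]{Ver07}. The closest work is that of Verpoort \cite{Ver07}. In all dimensions he treated the equations
\[
H_{\II}=\frac n2H+f(\cK)\qquad\text{and}\qquad H_{\II}=Hf(\cK)
\]
with $f$ increasing. For $n=2$ he also treated
\begin{equation}\label{three equations}
H_{\II}=c\sqrt{\cK},\qquad H_{\II}\sqrt{\cK}=cH,\qquad H_{\II}\sqrt{\cK}=c,
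\end{equation}
crediting the last case to Leichtweiss, Manhart and Wiehe. The first two results follow from the maximum principle applied to $\cK$, and the equations \eqref{three equations} are Euler--Lagrange equations. Neither feature seems to help with the fourth order equation $H_{\II}=c$. In particular, at an extremum of $\cK$ the maximum principle compares $c$ only with $H$, for which no upper bound is available.

Our main result answers the question in every dimension.

\begin{thm}\label{main}
Let $M^n\subset\bbR^{n+1}$, $n\geq2$, be a closed, smooth, strictly convex hypersurface. If $H_{\II}$ is constant, then $M$ is a round sphere.
\end{thm}

Convexity is not a restriction here. The definition of $H_{\II}$ requires $\II$ to be non-degenerate, and by Hadamard's theorem a closed, connected, immersed hypersurface with this property is embedded and strictly convex.

Theorem \ref{main} is the case of constant $F$ in the next statement.

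\begin{thm}\label{general}
Let $F:(0,\infty)^2\to\bbR$ be a $C^1$ function with
\[
0\leq\partial_1F\leq\frac n2,\qquad \partial_2F\geq0.
\]
If a closed, smooth, strictly convex hypersurface $M^n$, $n\geq 2$, satisfies $H_{\II}=F(H,\cK)$, then it is a round sphere.
\end{thm}

For instance, the theorem covers $H_{\II}=c\cK^{\beta}$ for all $c>0$ and $\beta\geq0$, and $H_{\II}=aH+f(\cK)$ for $0\leq a\leq n/2$ and $f'\geq0$. The endpoint $a=n/2$ is the first of Verpoort's equations.

The proof compares two averages of $H_{\II}$. Consider the probability measures
\[
d\mu=\frac{\cK\,dA}{|\Sn|},\qquad d\omega=\frac{dA_{\II}}{A_{\II}}
\]
on $M$, and let $V$ be the enclosed volume. We show that
\begin{equation}\label{chain}
\int H_{\II}\,d\mu\;\leq\;\frac{n}{2(n+1)}\,\frac{A_{\II}^2}{|\Sn|\,V}\;\leq\;\int H_{\II}\,d\omega,
\end{equation}
and that the second inequality is strict unless $M$ is a sphere. If $H_{\II}$ is constant, the two ends of \eqref{chain} agree.

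The first inequality is the local Brunn--Minkowski inequality for the test function $\sqrt{\cK}$. Powers of the Gauss curvature were used in this way by Andrews \cite{And94,And97} to obtain monotone quantities for curvature flows. For the use of the local inequality in uniqueness problems, see Ivaki and Milman \cite{IM23}. The second inequality comes from the affine isoperimetric inequality. For $n=2$ it is a consequence of Manhart's $\II$-isoperimetric inequality $A_{\II}^3\leq48\pi^2V$; see \cite[Sec.~6.3]{Ver07}.

The argument also gives a stability estimate. Put
\[
\bar H_{\II}=\int H_{\II}\,d\omega,\qquad
\ep(M)^2=\int\Big(\frac{H_{\II}}{\bar H_{\II}}-1\Big)^2(d\mu+d\omega).
\]
Note that $\bar H_{\II}>0$ by \eqref{def HII}, and that $\ep(M)$ is scale invariant.

\begin{thm}\label{stability}
Let $M^n$, $n\geq2$, be a closed, smooth, strictly convex hypersurface with position vector $X$ and outer unit normal $\nu$. Let $z$ be the Steiner point and $2r$ the mean width of the enclosed body. Then
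\[
\Big(\int|X-z-r\nu|^2\,d\mu\Big)^{\frac12}\leq 300\sqrt n\,r\,\ep(M).
\]
\end{thm}

No bound on the curvature or on the eccentricity of $M$ is assumed. The power of $\ep(M)$ is optimal. Indeed, for the support functions $1+tY$, where $Y\neq0$ is a spherical harmonic of degree two, the left-hand side is a positive multiple of $|t|$, while $\ep=O(|t|)$.

Finally, the equations \eqref{three equations} describe the surfaces that are critical for the $\II$-area with fixed mean width, area and volume, respectively. The corresponding characterizations in \cite[Sec.~6]{Ver07} hold in all dimensions.

\begin{cor}\label{variational}
Let $M^n$, $n\geq2$, be a closed, smooth, strictly convex hypersurface. Suppose $M$ is a critical point of $A_{\II}$ under one of the following constraints: fixed mean width, fixed area, or fixed enclosed volume. Then $M$ is a round sphere.
\end{cor}

Only the first case uses Theorem \ref{general}. The other two follow quickly from known uniqueness theorems, the last from that of Brendle, Choi and Daskalopoulos \cite{BCD17}.

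\begin{remark}
The monotonicity in Theorem \ref{general} cannot simply be dropped. On a non-spherical ellipsoid of revolution, $H_{\II}$ and $\cK$ are smooth functions of $\nu_{n+1}^2$, and the derivative of $\cK$ in this variable does not vanish. Hence $H_{\II}$ is a smooth function of $\cK$.
\end{remark}

\section{Background}

Our reference for convex bodies is \cite{Sch14}. Let $\bar g$, $\bar\nabla$ and $\bar\Delta$ be the round metric, the connection and the Laplacian of $\Sn$. We identify $M$ with $\Sn$ through the Gauss map, so that $\mu$ becomes the rotation invariant probability measure. All integrals below are taken over $\Sn$.

Let $K$ be the body enclosed by $M$, let $h$ be its support function, and let $B$ be the unit ball. The point of $M$ with outer normal $x$ is $X=hx+\bar\nabla h$, and the second fundamental form corresponds to
\[
\tau=\bar\nabla^2h+h\bar g.
\]
We write $(\tau^{ij})$ for the inverse of $\tau$. Then $\det_{\bar g}\tau=1/\cK$ and $\tau^{ij}\bar g_{ij}=nH$. We set
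\[
s=\cK^{-\frac12},\qquad v=\int hs^2\,d\mu=\frac{V}{|B|},\qquad\text{so that}\qquad \int s\,d\mu=\frac{A_{\II}}{|\Sn|}.
\]

For a smooth function $\phi$ on $\Sn$ define
\[
L\phi=\frac1n\,s^2\tau^{ij}\big(\bar\nabla^2_{ij}\phi+\phi\,\bar g_{ij}\big).
\]
The cofactor tensor $s^2\tau^{ij}$ is divergence free, so $L$ is symmetric in $L^2(\mu)$. Moreover, $Lh=s^2$.

For small $t$, the function $h+t\phi$ is the support function of a smooth, strictly convex body $K_t$. The Alexandrov--Fenchel inequality \cite[Thm.~7.3.1]{Sch14} gives
\[
V(K_t,K,\ldots,K)^2\geq V(K_t,K_t,K,\ldots,K)\,V(K,\ldots,K).
\]
After division by $|B|$, the three mixed volumes are
\[
v+t\int\phi s^2d\mu,\qquad v+2t\int\phi s^2d\mu+t^2\int\phi L\phi\,d\mu,\qquad v.
\]
This yields the local Brunn--Minkowski inequality
\begin{equation}\label{local BM}
v\int\phi L\phi\,d\mu\leq\Big(\int\phi s^2\,d\mu\Big)^2.
\end{equation}
Since $K$ is smooth, equality forces $K_t$ and $K$ to be homothetic \cite[Thm.~7.6.8]{Sch14}. In that case $\phi$ is the sum of a multiple of $h$ and a linear function. If $L\phi=0$, then both sides of \eqref{local BM} vanish, and we recover Hilbert's theorem:
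\begin{equation}\label{kernel}
L\phi=0\quad\Longrightarrow\quad\phi(x)=\langle y,x\rangle\ \text{ for some }y\in\bbR^{n+1}.
\end{equation}

We use three further classical facts. The first is the affine isoperimetric inequality \cite[Sec.~10.5]{Sch14},
\begin{equation}\label{affine}
\int\cK^{-\frac{n+1}{n+2}}\,d\mu\leq v^{\frac n{n+2}}.
\end{equation}
The second is the following consequence of the Alexandrov--Fenchel inequality:
\begin{equation}\label{quermass}
\int h\Big(h+\frac1n\bar\Delta h\Big)d\mu=\frac{V(K,K,B,\ldots,B)}{|B|}\geq v^{\frac2{n+1}}.
\end{equation}
The third is that $M$ is a round sphere if $\cK$ is constant \cite[Thm.~8.1.1]{Sch14}.

\section{Uniqueness}

The first identity in the next lemma is due to Manhart. It identifies $\sqrt{\cK}H_{\II}$, up to a constant factor, with a relative mean curvature; see \cite[Sec.~3]{Ver07}.

\begin{lemma}\label{upper}
We have
\begin{equation}\label{identity}
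L\sqrt{\cK}=\frac2n\,sH_{\II}.
\end{equation}
Moreover,
\begin{equation}\label{two averages}
\frac2n\int H_{\II}\,d\mu\leq\frac1v\Big(\int s\,d\mu\Big)^2,\qquad
\frac2n\int H_{\II}\,d\omega=\int H\,d\omega.
\end{equation}
\end{lemma}

\begin{proof}
Put $q=\sqrt{\cK}=1/s$. The Riemannian measure of $\tau$ is a constant multiple of $s\,d\mu$, and $s\bar\nabla\log\cK=2s^2\bar\nabla q$. Hence
\[
\Delta_{\II}\log\cK=\frac1s\bar\nabla_i\big(s\,\tau^{ij}\bar\nabla_j\log\cK\big)
=\frac2s\bar\nabla_i\big(s^2\tau^{ij}\bar\nabla_jq\big)=2s\,\tau^{ij}\bar\nabla^2_{ij}q.
\]
Since $nH=s\,\tau^{ij}q\,\bar g_{ij}$, we obtain $2H_{\II}=s\,\tau^{ij}(\bar\nabla^2_{ij}q+q\bar g_{ij})$, which is \eqref{identity}.

It follows that $qLq=\frac2nH_{\II}$. As $qs^2=s$, the inequality in \eqref{two averages} is \eqref{local BM} with $\phi=q$. The equality in \eqref{two averages} holds because $\Delta_{\II}\log\cK$ has mean zero with respect to $\omega$.
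\end{proof}

From now on we rescale $M$ so that
\begin{equation}\label{normalization}
\int s\,d\mu=1.
\end{equation}
Then $d\omega=s\,d\mu$. Let $p=\frac{2(n+1)}{n+2}$, which is at least $\frac32$, and define
\[
a=\int\cK^{\frac1n}\,d\omega=\int s^{1-\frac2n}\,d\mu,\qquad b=\int s^p\,d\mu.
\]

\begin{lemma}\label{lower}
Under the normalization \eqref{normalization} we have $b\geq1$, with equality only if $M$ is a round sphere. Moreover,
\[
v\geq1,\qquad a\geq b^{-2},\qquad va\geq\sqrt b.
\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $b\geq1$. Equality holds only if $s\equiv1$, and then $M$ is a sphere. By \eqref{affine},
\begin{equation}\label{v and b}
v\geq b^{\frac{n+2}n}\geq1.
\end{equation}
If $n=2$, then $a=1$ and the remaining claims follow.

Let $n\geq3$, and choose $\theta\in(0,1)$ with $\theta(1-\frac2n)+(1-\theta)p=1$. Explicitly,
\[
\frac{1-\theta}{\theta}=\frac{2/n}{p-1}=\frac{2(n+2)}{n^2}\leq2.
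\]
H\"older's inequality gives $1=\int s\,d\mu\leq a^{\theta}b^{1-\theta}$, that is,
\[
a\geq b^{-\frac{2(n+2)}{n^2}}\geq b^{-2}.
\]
Multiplying the first of these bounds by \eqref{v and b}, we get $va\geq b^{1-4/n^2}\geq\sqrt b$.
\end{proof}

Since $H\geq\cK^{1/n}$, the two lemmas give
\[
\frac2n\int H_{\II}\,d\mu\leq\frac1v\leq\frac{\sqrt b}{v}\leq a\leq\frac2n\int H_{\II}\,d\omega.
\]
This is \eqref{chain}, together with the assertion about strictness. In particular, Theorem \ref{main} is proved.

\begin{proof}[Proof of Theorem \ref{general}]
Dilating $M$ by a factor $\lambda$ replaces $F(x,y)$ by $\lambda^{-1}F(\lambda x,\lambda^ny)$, which satisfies the same hypotheses. So we may assume \eqref{normalization}.

Put $G(x)=\frac2nF(x,1)$. Both $G(x)$ and $x-G(x)$ are non-decreasing in $x$. The function $1-s$ has the sign of $\cK-1$, and $\partial_2F\geq0$. Therefore
\[
\Big(\frac2nH_{\II}-G(H)\Big)(1-s)\geq0\qquad\text{on }\Sn.
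\]
We integrate this against $\mu$ and use both parts of \eqref{two averages} to obtain
\[
\frac1v\geq\frac2n\int H_{\II}\,d\mu\geq\int G(H)\,d\mu+\int\big(H-G(H)\big)\,d\omega.
\]
Both integrands on the right are non-decreasing in $H$, so we may replace $H$ by $\kappa=\cK^{1/n}\leq H$. Since $\int(1-s)\,d\mu=0$, this gives
\begin{align*}
\frac1v&\geq\int G(\kappa)\,d\mu+\int\big(\kappa-G(\kappa)\big)\,d\omega\\
&=a+\int\big(G(\kappa)-G(1)\big)(1-s)\,d\mu\;\geq\;a.
\end{align*}
In the last step we used that $\kappa-1$ and $1-s$ have the same sign. Thus $va\leq1$. By Lemma \ref{lower}, $b=1$ and $M$ is a round sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{variational}]
Under the variation $h+t\phi$, the derivative of $s^2$ at $t=0$ is $nL\phi$. Hence, up to positive constant factors, the first variations of the $\II$-area, the mean width, the area and the volume are
\[
\int\phi\,L\sqrt{\cK}\,d\mu,\qquad\int\phi\,d\mu,\qquad\int\phi\,L1\,d\mu,\qquad\int\phi\,Lh\,d\mu.
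\]
So in the three cases $L\sqrt{\cK}$ equals $c$, $cL1$ or $cLh$, for a constant $c$. Testing with $\phi=h$ shows that $c>0$ in each case.

In the first case, \eqref{identity} gives $H_{\II}=\frac{nc}2\sqrt{\cK}$, and Theorem \ref{general} applies.

In the second case, \eqref{kernel} gives $\sqrt{\cK}=c+\langle y,x\rangle$ for some $y\in\bbR^{n+1}$, and $|y|<c$ because $\cK>0$. The measure $\cK^{-1}d\mu$ has its barycentre at the origin. Symmetrizing under $x\mapsto-x$, we find
\[
0=\int\frac{\langle y,x\rangle}{(c+\langle y,x\rangle)^2}\,d\mu
=-2c\int\frac{\langle y,x\rangle^2}{(c^2-\langle y,x\rangle^2)^2}\,d\mu.
\]
Thus $y=0$, and $\cK$ is constant.

In the third case, \eqref{kernel} shows that $\sqrt{\cK}-ch$ is linear. After a translation and a dilation we have $\cK^{1/2}=h$. By \cite{BCD17}, for $\alpha>\frac1{n+2}$ every closed, smooth, strictly convex solution of $\cK^\alpha=h$ is a round sphere.
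\end{proof}

\section{Stability}

We keep the normalization \eqref{normalization}, write $\ep=\ep(M)$, and measure the deviation of the Gauss curvature from $1$ by
\[
\eta=\Big(\int\frac{(s-1)^2}{s+1}\,d\mu\Big)^{\frac12}.
\]
Note that $\eta^2\leq\int(s+1)\,d\mu=2$.

\begin{lemma}\label{curvature close}
If $\ep\leq\frac14$, then $\eta\leq24\ep$ and $1\leq v\leq1+1488\ep^2$.
\end{lemma}

\begin{proof}
By \eqref{two averages}, we have $\int H_{\II}\,d\mu\leq\frac n{2v}$ and $\bar H_{\II}\geq\frac n2a$. The function $H_{\II}/\bar H_{\II}-1$ has mean zero with respect to $s\,d\mu$. Hence the Cauchy--Schwarz inequality with the weight $1+s$ gives
\[
1-\frac1{va}\leq1-\int\frac{H_{\II}}{\bar H_{\II}}\,d\mu
=\int\Big(\frac{H_{\II}}{\bar H_{\II}}-1\Big)(s-1)\,d\mu\leq\ep\eta.
\]
As $\ep\eta\leq\frac12$, we conclude that
\begin{equation}\label{va}
va\leq1+2\ep\eta.
\end{equation}

Next we use the pointwise bound
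\[
s^{\frac32}-1-\frac32(s-1)=(\sqrt s-1)^2\Big(\sqrt s+\frac12\Big)
\geq\frac12(\sqrt s-1)^2\geq\frac{(s-1)^2}{4(s+1)}.
\]
Since $p\geq\frac32$ and $\int s\,d\mu=1$, it yields $b\geq\int s^{3/2}\,d\mu\geq1+\eta^2/4$. By Lemma \ref{lower} and \eqref{va},
\[
1+\frac{\eta^2}4\leq b\leq(va)^2\leq1+6\ep\eta.
\]
Therefore $\eta\leq24\ep$. Finally, Lemma \ref{lower} and the inequality $(1+t)^5\leq1+31t$ for $0\leq t\leq1$ give
\[
1\leq v\leq(va)\,b^2\leq(va)^5\leq1+62\ep\eta\leq1+1488\ep^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
The statement is invariant under dilations and translations, so we assume \eqref{normalization} and $z=0$. The Steiner point lies in the interior of $K$, hence $h>0$. The expansion of $h$ in spherical harmonics has the form $h=r+\sum_{k\geq2}h_k$, where $\bar\Delta h_k=-\lambda_kh_k$ and $\lambda_k\geq2(n+1)$.

With norms taken in $L^2(\mu)$, define $\delta\geq0$ by
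\[
r^2\delta^2=\sum_{k\geq2}\Big(\frac{\lambda_k}n-1\Big)\|h_k\|^2.
\]
Since $\lambda_k/n-1\geq1$ and $1+\lambda_k\leq2(\lambda_k-n)$, we have
\begin{equation}\label{delta controls}
\|h-r\|\leq r\delta,\qquad
\int|X-r\nu|^2\,d\mu=\sum_{k\geq2}(1+\lambda_k)\|h_k\|^2\leq2nr^2\delta^2.
\end{equation}
The left-hand side of \eqref{quermass} equals $r^2(1-\delta^2)$, and $v\geq1$. Thus $\delta<1$ and
\begin{equation}\label{r}
\frac1r\leq\sqrt{1-\delta^2}\leq1-\frac{\delta^2}2.
\end{equation}
If $\ep>\frac14$, then $\delta<4\ep$, and the claim follows from \eqref{delta controls}. So let $\ep\leq\frac14$.

Put $m=\min\{s,2\}-1$. For every $s>0$ we have the elementary inequalities
\[
s^2\geq1+2m,\qquad m^2\leq3\,\frac{(s-1)^2}{s+1},\qquad 0\leq s-1-m\leq2\,\frac{(s-1)^2}{s+1}.
\]
The last two give $\|m\|\leq\sqrt3\,\eta$ and $\int m\,d\mu\geq-2\eta^2$. Using the first one, $h>0$ and \eqref{delta controls}, we obtain
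\begin{align*}
v=\int hs^2\,d\mu&\geq r+2r\int m\,d\mu+2\int(h-r)m\,d\mu\\
&\geq r\big(1-4\eta^2-2\sqrt3\,\eta\delta\big).
\end{align*}
On the other hand, \eqref{r} and $v\geq1$ give $v/r\leq1-\delta^2/2+(v-1)$. Therefore
\[
\frac{\delta^2}2\leq4\eta^2+2\sqrt3\,\eta\delta+(v-1)\leq\frac{\delta^2}4+16\eta^2+(v-1).
\]
By Lemma \ref{curvature close},
\[
\delta^2\leq64\eta^2+4(v-1)\leq42816\,\ep^2.
\]
Since $2\cdot42816<300^2$, the theorem follows from \eqref{delta controls}.
\end{proof}

\begin{thebibliography}{BCD17}

\bibitem[And94]{And94}
B.~Andrews, \emph{Entropy estimates for evolving hypersurfaces}, Comm. Anal. Geom. \textbf{2} (1994), 53--64.

\bibitem[And97]{And97}
B.~Andrews, \emph{Monotone quantities and unique limits for evolving convex hypersurfaces}, Int. Math. Res. Not. (1997), no.~20, 1001--1031.

\bibitem[BCD17]{BCD17}
S.~Brendle, K.~Choi and P.~Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

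\bibitem[Gl\"a74]{Gla74}
E.~Gl\"assner, \emph{\"Uber die Minimalfl\"achen der zweiten Fundamentalform}, Monatsh. Math. \textbf{78} (1974), 193--214.

\bibitem[GS73]{GS73}
E.~Gl\"assner and U.~Simon, \emph{Zur Geometrie der zweiten Grundform}, \"Uberblicke Math. \textbf{6} (1973), 81--92.

\bibitem[HV10]{HV10}
S.~Haesen and S.~Verpoort, \emph{The mean curvature of the second fundamental form of a hypersurface}, Beitr\"age Algebra Geom. \textbf{51} (2010), 155--169.

\bibitem[IM23]{IM23}
M.~N. Ivaki and E.~Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. \textbf{435} (2023), 109350.

\bibitem[Sch72]{Sch72}
R.~Schneider, \emph{Closed convex hypersurfaces with second fundamental form of constant curvature}, Proc. Amer. Math. Soc. \textbf{35} (1972), 230--233.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded ed., Encyclopedia of Mathematics and its Applications, vol.~151, Cambridge University Press, 2014.

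\bibitem[Ver07]{Ver07}
S.~Verpoort, \emph{On the area functional of the second fundamental form of ovaloids}, arXiv:0709.1644 (2007).

\end{thebibliography}

\end{document}
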